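# A first-order axial transition in the many-body ground state of a quantum fluid in a nanotube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gatica, Stan, Calbi, Johnson and Cole predicted from a Hartree model that the axis of a nanotube begins to fill at a zero-temperature phase transition. We prove that such a transition occurs for the full many-body Hamiltonian, in which the shell moves and identical atoms pass between shell and axis. If hollow and filled classical crystals coexist with a positive interface energy and have a reversal symmetry, then for every sufficiently large atomic mass the total and axial densities jump at one chemical potential. This holds for bosons and fermions, allows van der Waals tails, and needs no spectral gap. We verify the hypotheses for an explicit family of potentials whose shell is a stack of six-atom rings. The mass threshold is not evaluated numerically.

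## I. Introduction

Atoms adsorbed inside a nanotube settle first in a cylindrical shell and, at higher coverage, near the axis. Gatica *et al.* [1] predicted that this axial phase appears through a true thermodynamic transition at $T=0$. Their main calculation treats shell and axis as separate fluids, replaces the shell by a rigid Hartree potential, and equates the two chemical potentials. They found that the rigid shell can fail qualitatively, as it does for H$_2$ in a tube of radius 6 Å.

Later simulations found shells and central columns in several kinds of pore [2]. Diffusion Monte Carlo work on $^4$He in a (10,10) tube reported a first-order transition from one layer to two [3]. Classical packing studies found many hollow and filled helical crystals [4].

These calculations do not establish a singularity in the infinite system. The atoms are identical, so the number on the axis is not conserved. Moreover, a crossing of two energy branches may be replaced by a continuous family of states in which hollow and filled stretches alternate. Quantum fluctuations can indeed destroy a jump in one dimension. Classical hard rods at $T=0$ jump from vacuum to close packing, whereas their density rises continuously for every $\hbar>0$ [5].

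The rigorous methods known to us do not cover this problem. Quantum Pirogov–Sinai theory [6] treats lattice systems with gapped classical ground states, while a dense phase in a smooth tube has gapless sound modes. Yin and Lucas [7] dispense with a gap, but treat symmetric perturbations of spin models that order at positive temperature. The continuum transitions of Ref. [8] are classical and occur in two or more dimensions. The one-dimensional expansion of Ref. [9] concerns dilute repulsive gases.

Here we prove that a first-order axial transition survives quantum fluctuations at fixed $\hbar>0$. The main new step is a way to locate a domain wall in an arbitrarily long tube, at a kinetic energy cost independent of the length. We then remove the wall by cutting and splicing, in the spirit of the classical theory of chains [10]. For heavy atoms the gain exceeds the cost.

Section II states the model and the general theorem. Section III localizes a wall, and Section IV removes it. Section V treats the explicit potentials. Section VI discusses the scope of the results.

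## II. Many-Body Model and General Result

Identical bosons or fermions of any spin occupy the cylinder $r\le R$, $0\le z\le L$. With $\kappa=\hbar^2/2m$, the grand canonical Hamiltonian is

$$K=-\kappa\sum_i\nabla_i^2+G(X),\qquad G(X)=\sum_i[V(r_i)-\mu-hf(r_i)]+\sum_{i<j}U(|{\bf x}_i-{\bf x}_j|). \tag{1}$$

Here $X$ is the set of atomic positions. The wave function vanishes at the boundary and when two atoms come within a hard-core distance $a>0$. The smooth function $f$ equals 1 near the axis and 0 in the shell, so $N_a=\sum_if(r_i)$ counts axial atoms. Its conjugate field $h$ is simply a change of the wall potential.

We work in fixed units and write

$$V=V_0+V_1,\quad U=U_0+U_1,\qquad |V_1|\le\lambda,\quad |U_1(s)|\le\lambda s^{-6}. \tag{2}$$

All four functions are continuous on $[0,R]$ or $[a,\infty)$, and $U_0(s)=O(s^{-6})$. The reference potentials $V_0,U_0$ are fixed. The perturbations are otherwise arbitrary.

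Let $\nu=(\mu,h)$, and let $E(L)$ be the lowest eigenvalue of $K$ over all $N$. The pressure

$$P(\nu)=-\lim_{L\to\infty}E(L)/L$$

is convex. Where it is differentiable, its gradient is the pair of linear densities $(N/L,N_a/L)$ in the infinite tube.

We call ${\bf n}$ a *phase* at $\nu$ if it is a limit of such gradients at points tending to $\nu$. The subgradients of $P$ are the convex combinations of the phases [11]. Two different phases at the same $\nu$ therefore mean a first-order transition.

Our hypotheses concern only the classical energy $G_0$, which is $G$ with the reference potentials and with $\nu=\nu_0=(\mu_0,0)$.

Let $\mathcal X$ be the set of configurations in the infinite closed tube with all distances at least $a$. Convergence in $\mathcal X$ means convergence of $\sum_{{\bf x}\in X}\psi({\bf x})$ for every smooth $\psi$ of compact support. This makes $\mathcal X$ a compact metric space. We choose the metric invariant under the tube's isometries that preserve the plane $z=0$. Configurations that agree in $|z|\le b$ are uniformly close when $b$ is large. We write $\tau_zX$ for $X$ translated by $-z$.

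Assume that there are a number $P_0$ and a closed set $\mathcal G\subset\mathcal X$ of *crystals*, invariant under all isometries of the tube, with the following properties.

**(A) Peierls condition.** For each $\delta>0$ there are $c,C>0$ such that, for every $L$, every configuration in $0\le z\le L$ obeys

$$G_0(X)+P_0L\ \ge\ c\,\big|\{z\in[0,L]:{\rm dist}(\tau_zX,\mathcal G)>\delta\}\big|-C. \tag{3}$$

**(B) Finitely many densities.** The crystals fall into $q$ nonempty classes. For the atoms of a class-$i$ crystal in a window of length $L$, we have $(N,N_a)/L\to{\bf n}_i$ and $G_0/L\to-P_0$, uniformly as $L\to\infty$. No atom of a crystal touches the wall or the hard core of another atom.

**(C) Reversal symmetry.** The closure of the set of translates of each crystal contains a *symmetric* crystal, meaning one that is invariant under an isometry of the tube taking $z$ to $-z$.

Condition (A) says that defects and interfaces cost energy. It fails for hard rods. Condition (C) holds for any crystal with a transverse mirror plane or a transverse twofold axis.

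**Theorem 1.** *Assume (A)–(C), and let $\eta>0$. There is an $\epsilon_0>0$ such that, whenever $\kappa,\lambda,|\nu-\nu_0|<\epsilon_0$, every phase at $\nu$ lies within $\eta$ of some ${\bf n}_i$. That class $i$ satisfies*

$$(\nu-\nu_0)\cdot({\bf n}_j-{\bf n}_i)\le\eta|\nu-\nu_0|+2\gamma\quad\text{for all }j, \tag{4}$$

*where $\gamma=\gamma(\kappa,\lambda)\to0$ as $\kappa,\lambda\to0$.*

To obtain the axial transition, take $h=0$ and two classes: hollow, with densities $(n_s,0)$, and filled, with densities $(n_f,n_a)$, where $n_f>n_s$ and $n_a>0$. Choose $2\eta<\min(n_f-n_s,n_a)$.

For small $\gamma$, Eq. (4) allows only the hollow class at $\mu_0-\epsilon_0/2$ and only the filled class at $\mu_0+\epsilon_0/2$. The total density is nondecreasing in $\mu$, so the class changes at exactly one point $\mu_c$ between these values. Limits of phases are phases, so both classes occur there. The jumps and the threshold satisfy

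$$\Delta(N/L)\ge n_f-n_s-2\eta,\qquad \Delta(N_a/L)\ge n_a-2\eta,\qquad |\mu_c-\mu_0|\le\frac{4\gamma}{n_f-n_s}. \tag{5}$$

## III. Localization of a Domain Wall

The aim of this section is to start from the mean density of a long tube and find a region of fixed length in which the local density crosses that value. Constants $C$ are independent of $L$ and uniform for $\kappa,\lambda,|\nu-\nu_0|\le1$.

The hard core bounds the number of atoms per unit length. The interaction across any plane $z=$ const is therefore at most $C$ in magnitude. Pairs with a member farther than $b$ from the plane contribute at most $Cb^{-4}$.

We use the IMS localization identity [12]. If the $\chi_\alpha$ are real, symmetric Lipschitz functions of the positions with $\sum_\alpha\chi_\alpha^2=1$, then

$$\langle\Psi|K|\Psi\rangle=\sum_\alpha\langle\chi_\alpha\Psi|K|\chi_\alpha\Psi\rangle-\kappa\Big\langle\Psi\Big|\sum_{\alpha,i}|\nabla_i\chi_\alpha|^2\Big|\Psi\Big\rangle. \tag{6}$$

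We call $\chi_\alpha\Psi$ a *branch*, its squared norm its *weight*, and the subtracted term the *cost*.

Every open cover of $\mathcal X$ has a finite subordinate partition of this kind, with cost at most $\kappa$ times a constant depending on the cover. Indeed, neighborhoods defined by finitely many sums $\sum\psi({\bf x})$ form a base. Take smooth bump functions of these sums, select finitely many by compactness, and normalize. Only a bounded number of atoms enter each sum.

If a branch has no atoms in a thin slab, its kinetic energy is the sum of those of the reduced density matrices on the two sides. Each is an admissible mixed state for its part of the tube. Conversely, a symmetrized or antisymmetrized product of states in disjoint parts is admissible if it respects the hard cores. These are the only places where statistics enter.

Placing two tubes a distance $a$ apart gives

$$E(L_1+L_2+a)\le E(L_1)+E(L_2)+C.$$

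Every configuration has an empty closed slab within any given interval of length $a$, and nearby configurations have the same empty slab. Localizing with this open cover gives

$$E(L_1+L_2)\ge E(L_1+a)+E(L_2+a)-C.$$

Thus $E(L-a)+C$ is subadditive and $E(L+2a)-C$ is superadditive. It follows that $P$ exists and that

$$|E(L)+PL|\le C_1. \tag{7}$$

We also have

$$P(\nu_0)\le P_0+\gamma,\qquad P(\nu)\ge P_0+(\nu-\nu_0)\cdot{\bf n}_j-\gamma, \tag{8}$$

with $\gamma\to0$ as $\kappa,\lambda\to0$. The first bound follows from (3) on dropping the kinetic energy. For the second, put a wave packet of radius $\kappa^{1/4}$ on each site of a class-$j$ crystal. By (B) and compactness, the sites stay uniformly away from contact, so this state is admissible for small $\kappa$. Since $P$ is uniformly Lipschitz, (8) also gives $|P(\nu)-P_0|\le\gamma+C|\nu-\nu_0|$.

Now fix a unit vector ${\bf e}=(e_1,e_2)$ and put $g(r)=e_1+e_2f(r)$. Suppose $P$ is differentiable at $\nu$, where $|\nu-\nu_0|<1$, and set $\rho={\bf e}\cdot\nabla P$. For lengths $\ell_k=2^k\ell$, with $\ell\ge1$ fixed, define the smoothed densities

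$$M_{k,j}=\frac1{\ell_k}\sum_ig(r_i)\Big(1-\Big|\frac{z_i}{\ell_k}-j\Big|\Big)_+ . \tag{9}$$

Given a large $L$, choose $n$ so that $5\ell_n\le L<10\ell_n$.

**Lemma 1.** *In the ground state, $M_{n,2}\to\rho$ in probability as $L\to\infty$.*

*Proof.* Cut the tube at empty slabs into $k$ pieces of lengths $L_j=L/k+O(1)$. Let $D_j$ be the sum of $g$ over piece $j$, minus $\rho L_j$.

For each piece, localize once more with two smooth functions of $D_j/\sqrt L$, supported on $(-1,\infty)$ and $(-\infty,1)$. On every branch there is then a sign with $\pm D_j\ge|D_j|-2\sqrt L$. The total cost and the interactions between pieces are at most $Ck$.

Apply (7) at $\nu\pm t{\bf e}$, with $t>0$ small. By differentiability, the energy of piece $j$ is at least

$$-P(\nu)L_j\pm t\langle D_j\rangle-o(t)L_j-C_1 .$$

Sum over pieces and branches, and use (7) for the whole tube. This gives

$$t\sum_j\langle|D_j|\rangle\le o(t)L+Ck(1+\sqrt L).$$

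Letting $L\to\infty$ and then $t\to0$ shows that the density of $g$ in each $k$th of the tube tends to $\rho$ in mean. Approximating the window in (9) by a step function on these intervals changes $M_{n,2}$ by $O(1/k)$, and $k$ is arbitrary. ∎

Let $I_{k,j}$ be the closed interval with endpoints $M_{k,j}$ and $M_{k,j+1}$, and let $\Delta_{k,j}$ be the distance from $\rho$ to $I_{k,j}$.

**Lemma 2.** *Any state can be split into branches at cost at most $C\kappa\ell^{-1/2}$, independently of $n$, with the following property. Each branch has an index $j$ with $L/10\le j\ell\le4L/5$, and on its support*

$$\Delta_{0,j}\le\Delta_{n,2}+C\ell^{-1/4}. \tag{10}$$

*Proof.* The windows in (9) satisfy

$$M_{k+1,j}=\tfrac14M_{k,2j-1}+\tfrac12M_{k,2j}+\tfrac14M_{k,2j+1}.$$

The union of the four intervals $I_{k,l}$ with $2j-1\le l\le2j+2$ is connected, so it contains $I_{k+1,j}$. Hence $\min_l\Delta_{k,l}\le\Delta_{k+1,j}$. For these four indices set

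$$u_l=\Big[1-\ell_k^{1/4}\big(\Delta_{k,l}-\min_{l'}\Delta_{k,l'}\big)\Big]_+,\qquad \chi_l=u_l\Big(\sum_{l'}u_{l'}^2\Big)^{-1/2}.$$

On the support of $\chi_l$ we have $\Delta_{k,l}\le\Delta_{k+1,j}+\ell_k^{-1/4}$.

A window contains at most $C\ell_k$ atoms, so $\sum_i|\nabla_iM_{k,l}|^2\le C/\ell_k$. At least one $u_l$ equals 1, and therefore

$$\sum_{l,i}|\nabla_i\chi_l|^2\le\sum_{l,i}|\nabla_iu_l|^2\le C\ell_k^{-1/2}.$$

Start with index 2 at level $n$ and repeat this step on every branch, down to level 0. At each level the weights sum to one. The costs and the errors therefore form convergent geometric series. All windows remain inside $[\ell_n,4\ell_n]$, which gives the range of $j$. ∎

## IV. Energy Gained by Removing the Wall

We next show that a state with a defect at a known place lies a fixed energy above the ground state. By (7),

$$\Omega=\liminf_{L\to\infty}[E(L)+PL]$$

is finite. From now on $L$ runs along a sequence attaining this limit, with all other parameters fixed.

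We need a way to splice configurations. Let $Y$ be a symmetric crystal with symmetry $\Theta$. Choose $\xi>0$ so that $Y$ has no atoms with $0<|z|\le\xi$. Configurations in a small open ball $\mathcal N$ about $Y$ then have none with $\xi/2\le|z|\le\xi$. Given a large length $b$, define:

- a *center* to be the set of atoms with $|z|<\xi/2$ in a member of $\mathcal N$;
- a *left piece* to be a configuration in $z<-\xi$ that agrees on $-b\le z<-\xi$ with a member of $\mathcal N$;
- a *right piece* likewise in $z>\xi$.

The ball is invariant under $\Theta$, so $\Theta$ exchanges left and right pieces.

Given $\epsilon>0$, we can choose $b$ and then $\mathcal N$ so that any finite left piece, center and finite right piece together respect the hard cores and satisfy

$$\big|G_0(X^-\cup X^0\cup X^+)-G_0(X^-)-G_0(X^+)-J(Y)\big|\le\epsilon . \tag{11}$$

Here $J(Y)$ is the energy of the center of $Y$ plus the interactions between its three parts. To see (11), note that atoms beyond $b$ contribute $O(b^{-4})$. The remaining atoms are finite in number and close to sites of $Y$, none of which are in contact.

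**Lemma 3.** *Every $X\notin\mathcal G$ has an open neighborhood $\mathcal O$ and a number $\sigma>0$ with the following property. Let $\kappa,\lambda,|\nu-\nu_0|$ be below a positive bound depending on $X$, and let $L$ be large. If $L/10\le\zeta\le4L/5$, then every normalized state supported on $\{X':\tau_\zeta X'\in\mathcal O\}$ has energy at least $E(L)+\sigma$.*

*Proof.* There are two cases.

*Case 1: ${\rm dist}(\tau_zX,\mathcal G)$ does not tend to zero as $|z|\to\infty$.* This distance is uniformly continuous in $z$, so for some $\delta>0$ it exceeds $2\delta$ on a set of infinite measure. By (3), we can choose planes $z_1<z_2$ containing no atoms so that the part $Z$ of $X$ between them has $G_0(Z)+P_0(z_2-z_1)$ as large as we wish.

Take $\mathcal O$ so small that thin slabs at these planes stay empty and $G_0(Z)$ changes by less than 1. Drop the kinetic energy of the middle part, and apply (7) to the two outer parts and to the whole tube. For small parameters,

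$$\langle K\rangle-E(L)\ge G_0(Z)+P_0(z_2-z_1)-3C_1-C,$$

with $C$ independent of the planes. We choose the planes so that the right side is at least 1.

*Case 2: the distance tends to zero in both directions.* The limit points of $\tau_zX$ as $z\to-\infty$ form a nonempty, closed, translation-invariant subset of $\mathcal G$. By (C) this set contains a symmetric crystal $Y_1$. The direction $z\to+\infty$ similarly gives $Y_2$. Write $J_i=J(Y_i)$.

Since $X\notin\mathcal G$, there are $\delta,t>0$ with ${\rm dist}(\tau_zX,\mathcal G)>2\delta$ for $0\le z\le t$. Take $c$ from (3) and put $\epsilon=ct/10$. Choose balls $\mathcal N_i$ about $Y_i$ for which (11) holds.

Now choose $z_1$ very negative and $z_2$ very positive, with $\tau_{z_i}X\in\mathcal N_i$. Let $Z$ be the part of $X$ between the two centers, and define

$$A=G_0(Z)+\tfrac12(J_1+J_2)+P_0(z_2-z_1).$$

We first bound $A$. To the end of $Z$ attach the center of $Y_2$ and the image of $Z$ under the symmetry of $Y_2$. The new end has the type of $Y_1$, so we can repeat the operation there, and continue until there are $k$ copies of $Z$. By (11), the left side of (3) for this chain is at most $k(A+\epsilon)+C$.

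If $|z_1|$ and $z_2$ are large enough, each copy contributes at least $t$ to the measure in (3). Letting $k\to\infty$ gives

$$A\ge ct-\epsilon=9\epsilon. \tag{12}$$

Let $\mathcal O$ consist of those $X'$ for which $\tau_{z_i}X'\in\mathcal N_i$ and whose middle part has $G_0$ within $\epsilon$ of $G_0(Z)$. Consider a state as in the lemma. The parts of the tube outside the two planes have lengths $L_1=\zeta+z_1$ and $L_2=L-\zeta-z_2$. Let $K_1,K_2$ be the energies of the reduced density matrices of the two outer pieces.

Drop the kinetic energy of all other atoms and apply (11) twice. For small parameters, replacing $G_0$ by $G$ in the middle part and the junctions changes the energy by less than $\epsilon$. Hence

$$\langle K\rangle\ge K_1+K_2+G_0(Z)+J_1+J_2-4\epsilon. \tag{13}$$

To bound $K_1$, form a trial state in a tube of length $2L_1$. It is the product of the left density matrix, narrow wave packets on the center of $Y_1$, and the image of the left density matrix under the symmetry of $Y_1$. Fix the packet radius so that every configuration of the packets is a center. Equation (11) then holds throughout the support, and the state is admissible.

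For small parameters, the kinetic energy of the packets and the perturbation of the junction total less than $\epsilon$. The same construction applies on the right, so

$$E(2L_i)\le2K_i+J_i+2\epsilon,\qquad i=1,2. \tag{14}$$

Both $L_i$ tend to infinity with $L$, so $E(2L_i)\ge\Omega-2PL_i-o(1)$. By (8) we may also require $|P-P_0|(z_2-z_1)\le\epsilon$. Equations (12)–(14) now give

$$\langle K\rangle\ge\Omega-PL+A-7\epsilon-o(1)\ge E(L)+2\epsilon-o(1).$$

The lemma holds with $\sigma=\epsilon$. ∎

We never had to compute the extensive zero-point energy of the outer pieces. It cancels through (14), which is why no gap is needed.

*Proof of Theorem 1.* Fix ${\bf e}$ and $\eta'>0$, and let $S=\{{\bf e}\cdot{\bf n}_i\}$. Choose $\ell$ so large that the error in (10) is at most $\eta'$. By (B), we can also require that $M_{0,0}$ and $M_{0,1}$ lie within $\eta'$ of ${\bf e}\cdot{\bf n}_i$ for every class-$i$ crystal.

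Let $\mathcal D$ be the set of configurations for which $I_{0,0}$ contains a point at distance at least $2\eta'$ from $S$. It is compact and disjoint from $\mathcal G$. Cover it by finitely many neighborhoods from Lemma 3, and let $\sigma$ be their smallest gain. Together with $\mathcal X\setminus\mathcal D$, they cover $\mathcal X$. This cover does not depend on $\kappa$, $\nu$ or the perturbations. Take the parameters small enough for all its members.

Suppose that ${\rm dist}(\rho,S)>4\eta'$ at a point of differentiability. Split the ground state by Lemma 2. On a branch with index $j$, split again by applying the cover to $\tau_{j\ell}X$. The total cost is at most $C'\kappa$, with $C'$ independent of $L$ and of the parameters.

If $\Delta_{n,2}\le\eta'$, then (10) gives $\Delta_{0,j}\le2\eta'$, and so $\tau_{j\ell}X\in\mathcal D$. Since $\Delta_{n,2}\le|M_{n,2}-\rho|$, Lemma 1 shows that the branches assigned to $\mathcal X\setminus\mathcal D$ have total weight $o(1)$. Per unit weight, those branches have energy at least $E(L)$ and all the others have at least $E(L)+\sigma$. Equation (6) gives

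$$E(L)\ge E(L)+\sigma[1-o(1)]-C'\kappa .$$

This is impossible if $\kappa<\sigma/C'$. Therefore ${\rm dist}({\bf e}\cdot\nabla P,S)\le4\eta'$.

Apply this conclusion to $q+1$ pairwise nonparallel directions. Two of them must select the same class $i$. For small $\eta'$ it follows that $|\nabla P-{\bf n}_i|\le\eta$, and this passes to limits of gradients.

Finally, a phase ${\bf n}$ obeys $P(\nu)-P(\nu_0)\le{\bf n}\cdot(\nu-\nu_0)$ by convexity. Combining this with (8) proves (4). ∎

## V. A Shell of Six-Atom Rings

We now verify (A)–(C) for explicit potentials, by counting bonds as in the sticky-disk problem [13]. The unit of length is the bond length, and the shell has radius 1. This is close to the geometry of $^4$He in the 6 Å tube of Ref. [1], where the shell radius is 3.06 Å and the threshold coverage corresponds to a spacing of 3.2 Å.

Fix a small $\alpha>0$, and put $a=1-\alpha$ and $R=1+\alpha$. An atom is *axial* if $r\le\alpha$, in the *shell* if $r\ge1-\alpha$, and *stray* otherwise. Take

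$$U_0=U_b+wU_t,\qquad V_0=V_b+wV_t,$$

where the four functions are continuous and satisfy:

- $U_b(s)\ge-1$, with equality exactly at $s=1$, and $U_b(s)=0$ for $s\ge1+\alpha$.
- $V_b\ge6$ in the axial zone, with equality exactly at $r=0$. In the shell zone $V_b\ge3$, with equality exactly at $r=1$. In between, $V_b\ge30$.
- $U_t(s)=-1$ for $s\le1.75$, and $U_t(s)=0$ for $s\ge1.8$.
- $V_t=19$ in the axial zone and $V_t=7$ in the shell zone.

The constant $w>0$ is chosen small once these functions are fixed. The pair potential may have a single minimum followed by a monotone attractive tail.

The *ring stack* consists of regular hexagons of radius 1, each turned by $30^\circ$ from the last, with spacing

$$p=(\sqrt3-1)^{1/2}\approx0.856 .$$

We claim that (A)–(C) hold with $\mu_0=P_0=0$ and three classes. They are the empty tube, the ring stack, and the ring stack with an atom at the center of every second ring. Their densities are

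$$(0,0),\qquad {\bf n}_{\rm hollow}=\Big(\frac6p,0\Big),\qquad {\bf n}_{\rm filled}=\Big(\frac{13}{2p},\frac1{2p}\Big).$$

Call two atoms *bonded* if their distance is at most $1+\alpha$. The Appendix proves three facts for small $\alpha$:

1. A shell atom has at most six shell bonds and at most one axial bond.
2. An axial atom has $d\le6$ shell bonds and at most two axial bonds.
3. If two bonded axial atoms have $d=6$ and $d'\ge5$, each shell atom bonded to the first has at most five shell bonds.

Consider first the energy $G_b$ due to $U_b$ and $V_b$. Give each atom a credit of 6, 3 or 30, according as it is axial, shell or stray. Then

$$G_b=\sum_{\rm atoms}(V_b-\text{credit})+\sum_{\rm bonds}(1+U_b)+\big[\text{total credit}-\text{number of bonds}\big]. \tag{15}$$

The first two sums have nonnegative terms. We write the bracket in the same form by paying one unit of credit for each bond.

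A bond involving a stray atom is paid by a stray endpoint. Such an atom has fewer than 30 bonds by a volume bound, so it keeps some credit. A shell–shell bond is paid half by each end. A shell–axial bond is paid by the axial atom, leaving it $6-d$.

An axial–axial bond receives $(6-d)/2$ and $(6-d')/2$ from its ends. This pays for it if $d+d'\le10$. Otherwise one end has $d=6$, and each of its six shell neighbors donates $1/4$, leaving a surplus of at least $1/2$. By facts 1–3, each donor has at least $1/2$ available and is asked at most twice.

Thus $G_b$ is a sum of nonnegative local terms, and those from the bracket are multiples of $1/4$.

Suppose that, along a convergent sequence of configurations, the sum of these terms over windows expanding to the whole tube tends to zero. In any fixed window the bracket terms eventually vanish. There are then no strays and no donations, so each shell atom has six shell bonds. Bond lengths tend to 1, and radii tend to 0 or 1. By the Appendix, the limiting shell is empty or a ring stack.

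An axial atom therefore eventually has $d=6$, if it tends to a ring center, or $d=0$. Ring centers are never a distance 1 apart, so an axial–axial bond would receive at least 3 and have a surplus. Hence there are no such bonds, and every axial atom has $d=6$. The limit is thus empty, or a ring stack with some nonadjacent centers occupied.

In such a limit no distance lies in $[1.75,1.8]$. A shell atom has 14 shell atoms within 1.75: six at 1, four at $(2+p^2)^{1/2}\approx1.653$, two at $2p\approx1.711$, and two at $\sqrt3$. An axial atom has 18: six at 1 and twelve at $3^{1/4}$. Two axial atoms within that range are at distance $2p$. All other distances exceed 1.98.

Write the energy due to $U_t,V_t$ as $\sum_it_i$. Assign shell–axial pairs to the axial atom, pairs with one stray to that stray, and like pairs half to each member. The $t_i$ are bounded. Near any of the limits just described they are exactly

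$$t_i=7-7=0\quad\text{(shell)},\qquad t_i=19-18-k_i/2\ge0\quad\text{(axial)},$$

where $k_i\le2$ counts the axial atoms two rings away.

By compactness there are $b,\delta_0>0$ such that $t_i\ge0$ whenever the terms of (15) within distance $b$ of atom $i$ total less than $\delta_0$. The number of other atoms is at most $CG_b$. For small $w$ we conclude that

$$G_0\ge\tfrac12G_b+w\sum_i(t_i)_+ . \tag{16}$$

If the terms on the right of (16) tend to zero in expanding windows, then in addition every axial atom in the limit has $k_i=2$. The limit then belongs to one of our three classes.

By compactness again, ${\rm dist}(\tau_zX,\mathcal G)>\delta$ forces the terms of (16) within a fixed distance of $z$ to exceed a fixed positive amount. Integrating over $z$ proves (A). In a segment of a crystal, all terms of (15) and all $t_i$ vanish except near the ends, which gives (B). Reflection in a ring plane gives (C).

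**Theorem 2.** *For these potentials and any $0<\eta\le1/10$, there are $h_0,\epsilon_1>0$ with the following property. Take the wall potential $V_0+h_0f+V_1$ and the pair potential $U_0+U_1$, with $\kappa,\lambda<\epsilon_1$. The interval $h_0/2<\mu<3h_0/2$ contains a point $\mu_c$ such that, in this interval, every phase is within $\eta$ of ${\bf n}_{\rm hollow}$ below $\mu_c$ and within $\eta$ of ${\bf n}_{\rm filled}$ above it. At $\mu_c$ both densities jump by at least $1/(2p)-2\eta$.*

*Proof.* Apply Theorem 1 at $h=-h_0$, with $h_0<\epsilon_0/2$ and $\gamma<h_0/25$. On the closed interval of $\mu$, the right side of (4) is less than $0.28h_0$.

The values of $\nu\cdot{\bf n}_i$ for the three classes are $0$, $6\mu/p$ and $6\mu/p+(\mu-h_0)/(2p)$. The empty class is therefore excluded throughout. Since $1/(4p)>0.29$, the filled class is excluded at the lower end and the hollow class at the upper end. Monotonicity of the density completes the argument, as for (5). ∎

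## VI. Conclusions

We have shown that the axial phase can appear through a true first-order transition of the many-body ground state in a single tube. The proof uses no rigid shell, no Hartree potential, no reduction to one dimension and no conservation of the axial population. Theorem 1 reduces the question, for heavy atoms, to properties of the classical energy. Theorem 2 is unconditional and holds on an open set of potentials, including ones with van der Waals tails. In it the shell and axis are strongly coupled, with six full bonds for each axial atom.

There are two limits to these results. First, the bound on $\hbar^2/m$ comes from a compactness argument. We do not claim that it includes real He or H$_2$, and we give no new numerical thresholds for them. Second, we have not verified (A)–(C) for Lennard-Jones atoms in the carbon potential. The example uses narrow wells and a finite barrier between shell and axis.

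Lemma 2 does not need a large mass. That assumption is used to make the costs of localizing and splicing smaller than the interface energy. Reaching helium by this route would require a splice that preserves the quantum correlations across the cut.

## Appendix: Contacts on a cylinder

We first take $\alpha=0$. Atoms then lie at $r=0$ or $r=1$, all distances are at least 1, and bonds have length 1.

Unroll the shell onto the $(\varphi,z)$ plane. The squared distance in space is $2-2\cos\varphi+z^2$. The set

$$|\varphi|\le\pi/3,\qquad z^2\le2\cos\varphi-1$$

is strictly convex and centrally symmetric. It is the unit ball of a norm, and we call its boundary $\Gamma$. In this norm the unrolled atoms are at least 1 apart, and bonded atoms are exactly 1 apart.

In a strictly convex normed plane, the distance from $v\in\Gamma$ increases strictly along either arc of $\Gamma$ from $v$ to $-v$ [14]. Let $Fv$ be the counterclockwise point at distance 1 from $v$. Then $F$ is an orientation-preserving homeomorphism of $\Gamma$. The vector $Fv-v$ lies on $\Gamma$, counterclockwise from $Fv$ and at distance 1 from it. Hence $F^2v=Fv-v$ and $F^3v=-v$.

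Going around an atom, the neighbor after $v$ lies at or beyond $Fv$, and $F^6$ is one full turn. An atom therefore has at most six shell neighbors. If it has six, they are $v,Fv,\dots,F^5v$.

An axial atom is bonded to exactly those shell atoms that are at its own height, and at most six fit there. Facts 1 and 2 follow.

For fact 3, put the first axial atom at $z=0$ and the second at $z=1$. The neighbors of the first form a regular hexagon. Suppose one of them, at $\varphi=0$, has six shell bonds. Its neighbors include $(\pi/3,0)$, and hence $(\pm\pi/6,p)$. A shell atom at height 1 must differ in angle from each of the latter by more than $50^\circ$, because $2-2\cos50^\circ+(1-p)^2<1$. This leaves an arc of $200^\circ$, which holds at most four atoms. That contradicts $d'\ge5$.

Facts 1–3 persist for small $\alpha$. A violation involves a bounded cluster, so a sequence of violations with $\alpha\to0$ would have a limit violating the same fact at $\alpha=0$.

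It remains to classify nonempty shells in which every atom has six shell bonds. Neighboring atoms have the same hexagon of bond vectors, so the unrolled shell contains a translate of the lattice generated by $v$ and $Fv$. Every other point of the plane is at distance less than 1 from that translate, so there are no further atoms. Closure around the tube requires, for a suitable choice of $v$,

$$(2\pi,0)=jv+kFv,\qquad j\ge1,\quad k\ge0 ,$$

with $j,k$ integers. If $k=0$, then $v=(\pi/3,0)$ and the shell is the ring stack.

To exclude $k\ge1$, use the quadratic form $Q=9\varphi^2/\pi^2+z^2$. On $\Gamma$,

$$0\le1-Q=2-2\cos\varphi-9\varphi^2/\pi^2\le0.0882\varphi^2-0.0802\varphi^4<\tfrac1{40}.$$

The lower bound holds because $(2-2\cos\varphi)/\varphi^2$ decreases on $(0,\pi/3]$. The upper bound follows from the Taylor series through sixth order. Now

$$36=Q(jv+kFv)=j(j+k)Q(v)+k(j+k)Q(Fv)-jk\,Q(Fv-v).$$

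Put $B=j^2+jk+k^2$. Since $(j+k)^2\le4B/3$ and $jk\le B/3$, we obtain

$$\tfrac{29}{30}B\le36\le\tfrac{121}{120}B .$$

Thus $B$ is 36 or 37. The only positive solutions have $\{j,k\}=\{4,3\}$.

In that case, let $\varphi'$ and $\varphi''$ be the angular components of the vectors with coefficients 4 and 3. Both are positive, because $4\varphi'+3\varphi''=2\pi$ and neither exceeds $\pi/3$. Their heights are $-3y$ and $4y$ for some $y$. Their difference lies on $\Gamma$, so $7|y|\le1$. Therefore

$$\cos\varphi'=\frac{1+9y^2}2\le\frac{29}{49}<\cos0.937,\qquad \cos\varphi''=\frac{1+16y^2}2\le\frac{65}{98}<\cos0.8455 .$$

This gives $4\varphi'+3\varphi''>6.2845>2\pi$, a contradiction. The ring stack is the only such shell.
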